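# Weak Solutions and Euler Approximations for Stochastic Geophysical Flows with Nonlinear Gradient Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct global weak martingale solutions of the 3D primitive equations, with topography and physical boundary conditions, and of the 3D Navier–Stokes equations, when the noise and the viscous flux depend nonlinearly on the gradient of the unknown. Both are assumed to satisfy the pointwise coercivity and monotonicity conditions of Krylov and Rozovskii, including the borderline case of monotonicity. The solutions are limits of an implicit Euler scheme. We also show that the corresponding statement for abstract equations of hydrodynamic type is false.

## 1. Introduction

Models of the oceans and the atmosphere represent unresolved scales by eddy viscosities and random forces. Both naturally depend on the gradient of the resolved flow. In stochastic backscatter [Le, MT], for example, the variance of the force is tied to the local rate of dissipation. The simplest such force has amplitude proportional to $|\nabla U|$.

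Glatt-Holtz, Temam and Wang [GTW] used an implicit Euler scheme to construct weak martingale solutions for an abstract class of equations containing the 3D primitive equations. Their viscous operator is linear, and their noise coefficient is continuous and sublinear on the energy space $H\subset L^2$. It therefore cannot depend on $\nabla U$ in this way.

For the 3D Navier–Stokes equations, martingale solutions with gradient noise were obtained in [FG, MR, BrM]. In these works the coefficient, once paired with a smooth test function, is continuous for the $L^2$ topology. This covers transport noise, which is linear in $\nabla U$, but excludes $|\nabla U|$. Nonlinear gradient noise is allowed in the variational theory of Krylov and Rozovskii [KR] and its extensions, such as [RSZ]. That theory identifies limits through an energy equality, which is not available for our weak solutions. For the primitive equations, gradient noise has been studied for strong solutions with $H^1$ data over a flat bottom [BS, AHHS]. Breit [Bre] treats nonlinear stresses without an energy equality, for a noise depending on $U$ alone.

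Here we remove the weak continuity assumption. Theorem 2.1 gives martingale solutions of both 3D systems under the pointwise conditions that the variational theory imposes on a parabolic system without convection. To our knowledge this is new for both systems, even with constant viscosity. One would like to have it at the level of abstraction of [GTW], for any noise that is Lipschitz on $V\subset H^1$ with a small constant. Theorem 2.2 shows that this is false, so some additional structure is necessary. The structure we use is locality in space.

Two things can go wrong when passing to the limit. The gradients may oscillate, and they may concentrate in time, which could leave an extra martingale in the equation. The usual substitute for the energy equality is to truncate large values and average over many truncation levels [BoM, Wo, Bre]. With gradient noise this is not enough, because the pressure carries noise from the discarded region into the retained one.

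We therefore truncate with an adapted weight that has two further properties. Its logarithm is bounded in $BMO$, so the resulting cutoff almost commutes with the projection that removes the pressure. It is also a supersolution of the discrete heat equation, so its time increments have a favorable sign. Maximal function truncations and weights are established tools in deterministic problems [DRW, BDS]. Our weight combines Rubio de Francia's iteration with a running supremum along Brownian paths, which we estimate by forward and backward martingales as in [KV, LZ].

**Organization of the Article.** Section 2 gives the setting and the main results. Sections 3 and 4 introduce the scheme and prove uniform bounds and tightness. Section 5 identifies the limits of the flux and the noise, and Section 6 completes the passage to the limit. Section 7 contains examples and the counterexample. Two technical lemmas are proved in the Appendix.

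## 2. The Problem Set-Up

### 2.1. Basic Spaces and Operators

We treat two systems together. In each, the unknown $U$ is an $\mathbb R^m$-valued field on a domain $\mathcal M\subset\mathbb R^3$. Its first $d$ components form a velocity $v$, and it is transported by a field $u=u(U)$.

**(PE)** Let $\Gamma\subset\mathbb R^2$ be a bounded $C^3$ domain, let $h\in C^2(\overline\Gamma)$ be positive, and put
$$\mathcal M=\{(x',z):x'\in\Gamma,\ -h(x')<z<0\}.$$
Here $d=2$, and $U=(v,\theta,S)$ consists of the horizontal velocity, temperature and salinity. Primes on differential operators refer to $x'$. The space $\mathcal V$ consists of the smooth fields with $v=0$ on the bottom and lateral boundaries, $\operatorname{div}'\int_{-h}^0v\,dz=0$ and $\int_{\mathcal M}S=0$. We set $u=(v,\int_z^0\operatorname{div}'v)$.

**(NS)** Let $\mathcal M$ be a bounded Lipschitz domain, $d=m=3$ and $U=u=v$. The space $\mathcal V$ consists of the smooth, compactly supported, divergence-free fields.

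Let $H$ and $V$ be the closures of $\mathcal V$ in $L^2$ and $H^1$, and let $\mathcal P$ be the orthogonal projection onto $H$. We write $|\cdot|$ for Euclidean and $\ell^2$ norms, $\|\cdot\|_q$ for spatial $L^q$ norms, and $(\cdot,\cdot)$ for the $L^2$ product.

In both cases $u:V\to L^2$ is bounded, and the extension of $u(U)$ by zero is divergence-free. By Lemma A.1, the formula
$$\langle B(U,U'),\Phi\rangle=\int_{\mathcal M}(u(U)\cdot\nabla U')\cdot\Phi$$
defines a bounded bilinear map $B:V\times V\to V'$ with $\langle B(U,U'),U'\rangle=0$.

We study
$$dU+\big(A(t,U)+B(U,U)\big)dt=\big(\ell+\xi(t,U)\big)dt+\sigma(t,U)\,dW,\qquad U(0)=U^0,\tag{2.1}$$
where $W$ is a sequence of independent Brownian motions and
$$\begin{aligned}\langle A(t,U),\Phi\rangle&=\int_{\mathcal M}\mathbf a(t,x,U,\nabla U)\cdot\nabla\Phi+a_0(U,\Phi)+(EU,\Phi),\\ \sigma(t,U)&=\mathcal Pg(t,\cdot,U,\nabla U)+\sigma_0(t,U).\end{aligned}\tag{2.2}$$

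In (PE), $a_0$ is the nonnegative Robin form for $v$ and $\theta$ on the surface $z=0$. In (NS), $a_0=0$. The operator $E:V\to L^2$ is any bounded linear map. It accounts for the Coriolis force and the baroclinic pressure gradient. As in [GTW], the maps $\xi:[0,\infty)\times H\to H$ and $\sigma_0:[0,\infty)\times H\to\ell^2(H)$ are continuous, with norms at most $c(1+\|U\|_2)$.

The flux $\mathbf a(t,x,y,P)\in\mathbb R^{m\times3}$ and the noise $g(t,x,y,P)\in\ell^2(\mathbb R^m)$ are measurable in $x$ and continuous in $(t,y,P)$. We assume that, for some $c_0>0$,
$$|\mathbf a(t,x,y,P)|\le c(1+|y|+|P|),\tag{2.3}$$
$$2\mathbf a(t,x,y,P)\cdot P-|g(t,x,y,P)|^2\ge c_0|P|^2-c(1+|y|^2),\tag{2.4}$$
and, for each fixed $(t,x,y)$,
$$2\big(\mathbf a(P)-\mathbf a(P')\big)\cdot(P-P')-|g(P)-g(P')|^2\ge0.\tag{2.5}$$
It follows that $g$ also satisfies (2.3). We call (2.5) *strict* if its left side is at least $c_0|P-P'|^2$.

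### 2.2. Martingale Solutions and the Main Results

Let $\mu$ be a probability measure on $H\times L^2_{loc}([0,\infty);V')$ under which $\|U^0\|_2^2+\int_0^T\|\ell\|_{V'}^2dt$ is integrable for every $T$.

**Definition 2.1.** A *martingale solution* of (2.1) consists of a stochastic basis carrying $W$, an $\mathcal F_0$-measurable pair $(U^0,\ell)$ with law $\mu$, and an adapted process $U$ such that:

1. $U$ is weakly continuous in $H$ and belongs to $L^2(\Omega;L^\infty(0,T;H)\cap L^2(0,T;V))$ for every $T$;
2. almost surely, the integrated form of (2.1) holds in $V'$ for all $t\ge0$.

**Theorem 2.1.** *Assume (2.3)–(2.5). For both (PE) and (NS), and for every such $\mu$, equation (2.1) has a martingale solution. It satisfies, for every $t\ge0$,*
$$\mathbb E\|U(t)\|_2^2+\mathbb E\int_0^t\Big(2\langle A(s,U)-\xi(s,U)-\ell,U\rangle-\|\sigma(s,U)\|_2^2\Big)ds\le\mathbb E\|U^0\|_2^2.\tag{2.6}$$

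Taking $g=0$ and $\mathbf a$ linear, and rescaling $\theta$ and $S$, one recovers the existence theorem of [GTW] for the ocean.

**Theorem 2.2.** *For every $\varepsilon>0$ there is an abstract system (2.1) with no martingale solution, which has the following properties.*

1. *The spaces, the linear operator $A$ and the bilinear operator $B$ satisfy all the assumptions of [GTW, Section 2.1], and $E=\xi=0$.*
2. *The data $U^0\in V$ and $\ell\in V'$ are deterministic.*
3. *There is one Brownian motion, and $\sigma:V\to H$ is bounded and $\varepsilon$-Lipschitz.*

In Theorem 2.2, as in [GTW], a solution need only satisfy the equation against test functions in a smaller space $V_{(2)}$, and no energy inequality is required.

## 3. A Discrete Time Approximation Scheme

Fix a stochastic basis with a complete filtration and $\mathcal F_0$-measurable data $(U^0,\ell)$ of law $\mu$. Let $P_k$ be the spectral projections of the inner product of $V$ relative to that of $H$. They have finite rank and are orthogonal in both spaces.

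Put $\Delta t=1/N$, $t^n=n\Delta t$ and $\Delta W^n=W(t^n)-W(t^{n-1})$. Let $\ell^n$ be the mean of $\ell$ over $(t^{n-1},t^n)$, with $\ell^0=0$. Start from $U^0_N=P_kU^0$, where $k\to\infty$ so slowly that $\Delta t\|P_k\|_{H\to V}^2\to0$. The scheme is
$$U^n+\Delta t\big(A(t^n,U^n)+B(U^n,U^n)-\xi(t^n,U^n)\big)=U^{n-1}+\Delta t\,\ell^n+\sigma(t^{n-1},U^{n-1})\Delta W^n.\tag{3.1}$$
Within the scheme, the term of index $0$ is $U_N^0$.

By (2.3), (2.4) and Young's inequality, there is $c_1>0$ such that, for $U\in V$ and $f\in V'$,
$$2\langle A(t,U)-\xi(t,U)-f,U\rangle\ge(1+2c_1)\|\sigma(t,U)\|_2^2+c_1\|U\|_V^2-c\big(1+\|U\|_2^2+\|f\|_{V'}^2\big).\tag{3.2}$$

**Proposition 3.1.** *For large $N$, (3.1) has a solution with $U^n\in V$ measurable with respect to $\mathcal F_{t^n}$.*

*Proof.* The left side of (3.1) is a bounded continuous map $V\to V'$, and it is coercive by (3.2). It is also pseudo-monotone. Indeed, $\mathbf a$ is monotone in the gradient, $a_0$ is monotone, and the lower order terms are compact. The map $U\mapsto B(U,U)$ is weakly sequentially continuous, as one sees by testing with $\mathcal V$, and $\langle B(U,U),U\rangle=0$.

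By Brezis' theorem [Bz], the map is onto. Its multivalued inverse has a closed graph, and hence a universally measurable section [BT]. As in [GTW], we apply this section at each step. ∎

From now on, $U^n$ is any adapted solution and $T$ is a positive integer. Constants may depend on $T$. Put
$$X_N=1+\max_{n\le NT}\|U^n\|_2^2+\sum_{n\le NT}\Delta t\|U^n\|_V^2+\int_0^T\|\ell\|_{V'}^2dt.$$

**Proposition 3.2.** *The variables $X_N$ are uniformly integrable.*

*Proof.* Write $\sigma^n=\sigma(t^n,U^n)$ and $s^n=\Delta t\|\sigma^n\|_2^2$. Testing (3.1) with $U^n$ gives
$$\|U^n\|_2^2+2\Delta t\langle A(t^n,U^n)-\xi(t^n,U^n)-\ell^n,U^n\rangle\le\|U^{n-1}+\sigma^{n-1}\Delta W^n\|_2^2.\tag{3.3}$$
Define
$$\mathcal E^n=1+\|U^n\|_2^2+(1+c_1)s^n+c_1\sum_{k\le n}\Delta t\|U^k\|_V^2+c\int_{t^n}^T\|\ell\|_{V'}^2dt.$$
By (3.2) and (3.3), $(1-c\Delta t)\mathcal E^n\le\mathcal E^{n-1}+R^n$, where
$$R^n=2(U^{n-1},\sigma^{n-1}\Delta W^n)+\|\sigma^{n-1}\Delta W^n\|_2^2-(1+c_1)s^{n-1}.$$
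Given $\mathcal F_{t^{n-1}}$, the variable $R^n$ has mean $-c_1s^{n-1}$ and second moment at most $c\,\mathcal E^{n-1}s^{n-1}$.

For $1<p\le2$ and $y\ge-1$ we have $(1+y)^p\le1+py+(p-1)y^2$. Taking $y=R^n/\mathcal E^{n-1}$ and $p$ close to $1$, we find that $((1-c\Delta t)^n\mathcal E^n)^p$ is a nonnegative supermartingale, conditionally on $\mathcal F_0$. Hence
$$\mathbb P(X_N>\lambda\mid\mathcal F_0)\le c(\mathcal E^0/\lambda)^p.$$
Since $\mathcal E^0\le c(1+\|U^0\|_2^2+\int_0^T\|\ell\|_{V'}^2)$, which is one fixed integrable variable, the claim follows. ∎

## 4. Continuous Time Approximations and Tightness

On $[t^n,t^{n+1})$ put $t_N=t^n$, $U_N=U^n$ and $\ell_N=\ell^n$. Let $\mathbf a_N,g_N,\sigma_N$ be the coefficients evaluated at $t_N$ and $U_N$. Set
$$\mathcal N_N=\ell_N+\xi(t_N,U_N)-A(t_N,U_N)-B(U_N,U_N).$$
Then $\|\mathcal N_N\|_{L^1(0,T;V')}\le cX_N$, and
$$U_N(t)=U_N^0+\int_{\Delta t}^{t_N+\Delta t}\mathcal N_N\,ds+\int_0^{t_N}\sigma_N\,dW.\tag{4.1}$$

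**Proposition 4.1.** *The laws of $U_N$ are tight in $L^2_{loc}([0,\infty);H)$.*

*Proof.* By (4.1) and the Itô isometry,
$$\mathbb E\int_0^{T-r}\|U_N(t+r)-U_N(t)\|_{V'}\,dt\le cr^{1/2}$$
when $r$ is a multiple of $\Delta t$. Since $U_N$ is a step function, the same bound follows for all $r$. Thus $U_N$ is bounded in $L^1(\Omega;W^{1/4,1}(0,T;V'))$. Sets bounded in $W^{1/4,1}(0,T;V')$, in $L^2(0,T;V)$ and in $L^\infty(0,T;H)$ are relatively compact in $L^2(0,T;H)$ [Si]. ∎

Pass to a subsequence along which $(U_N,U^0,\ell,W)$ converges in law, jointly with $X_N$ for every $T$. Call the limit of the first component $U$. In a Skorokhod representation, $U_N\to U$ almost surely, strongly in $L^2(0,T;H)$ and weakly in $L^2(0,T;V)$.

For fixed $k$ we have $P_kU_N\to P_kU$ in $L^2(0,T;V)$. We may therefore let $k_N\to\infty$ so slowly that
$$\tilde U_N:=P_{k_N}U_N\longrightarrow U\quad\text{in }L^2(0,T;V)\text{ for every }T,\tag{4.2}$$
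in probability in this representation. We put
$$D_N=\nabla(U_N-\tilde U_N).$$

Until Section 6 we work on the original space. The representation serves only to establish tightness and convergence in probability. We use $\iint$ for integrals over $(0,T)$ and space.

A real random variable is called $o(1)$ if it tends to zero in probability and is bounded by a constant times $X_N$. By Proposition 3.2, it then tends to zero in $L^1(\Omega)$. A field $f$ is called $o(1)$ if $\iint|f|^2$ is. For example, $U_N-\tilde U_N=o(1)$.

## 5. Identification of the Flux and the Noise

Let $\Xi_N$ be random matrix fields that are uniformly bounded and tight in $L^2((0,T)\times\mathcal M)$. They need not be adapted. Define
$$\alpha_N=\mathbf a_N-\mathbf a(t_N,x,U_N,\nabla\tilde U_N+\Xi_N),\qquad\gamma_N=g_N-g(t_N,x,U_N,\nabla\tilde U_N+\Xi_N).$$
The subtracted terms are tight in $L^2$, by (4.2), (2.3) and Vitali's theorem. By (2.5),
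$$e_N:=2\alpha_N\cdot(D_N-\Xi_N)-|\gamma_N|^2\ge0.\tag{5.1}$$

**Proposition 5.1.** *Let $\Xi_N=0$. For every $\psi\in L^2(\mathcal M)$ and $\chi\in L^2((0,T)\times\mathcal M)$,*
$$\mathbb E\int_0^T|(\gamma_N,\psi)|^2dt\to0,\qquad\mathbb E\Big|\iint\alpha_N\cdot\chi\Big|\to0.$$
*If (2.5) is strict, then also $\mathbb E\int_0^T\|D_N\|_1^2dt\to0$.*

The proof occupies this section. It uses a localization parameter $\delta\in(0,1)$ and a truncation level $K\ge3$. We let $N\to\infty$ first, then $K\to\infty$, and finally $\delta\to0$. Constants $c$ are independent of all three. Constants $C$ may depend on $\delta$, and constants $C_K$ on $\delta$ and $K$. The constant in the definition of $o(1)$ may depend on $\delta$ and $K$.

### 5.1. Localization

Place $\overline{\mathcal M}$ in a large torus $\mathbb T^3$, and extend functions on $\mathcal M$ by zero. Write $x=(x',z)$ with $x'\in\mathbb T^d$. In (NS) there is no variable $z$, and integrals in $z$ are omitted.

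Choose smooth functions $\kappa(x')$ and $\phi(x',z)$ such that $\int\phi^2dz=1$ and $\zeta=\kappa\phi$ satisfies
$$0\le\zeta\le1,\qquad|\mathcal M\setminus\{\zeta=1\}|\le\delta.$$
In (NS), take $\phi=1$ and $\kappa\in C_c^\infty(\mathcal M)$. In (PE), require that $\kappa\in C_c^\infty(\Gamma)$ and that, for $x'\in\operatorname{supp}\kappa$,
$$\operatorname{supp}\phi(x',\cdot)\subset(-h,0),\qquad\kappa^2\int_{-h}^0(\phi^2-1/h)^2dz\le\delta^2.\tag{5.2}$$
For this, take $\phi=\tilde h^{-1/2}\phi_0(z/\tilde h)$ and $\kappa=\kappa_0\tilde h^{1/2}/\max\phi_0$. Here $\kappa_0$ is a cutoff in $\Gamma$, and $\tilde h$ is smooth, positive, and slightly below $h$ on $\operatorname{supp}\kappa_0$. The function $\phi_0\in C_c^\infty(-1,0)$ is nonnegative, has unit $L^2$ norm, and equals its maximum outside a short set.

Let $Q=\nabla'\Delta'^{-1}\operatorname{div}'$ on $\mathbb T^d$. For a vector field $f$ on $\mathbb T^d$, put
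$$(\mathcal Df)_i=\sum_{l=1}^d\partial_l\big(\kappa\Delta'^{-1}(\partial_lf_i-\partial_if_l)\big).$$
This field is divergence-free and supported in $\operatorname{supp}\kappa$. Moreover $\mathcal D=\kappa(I-Q)+\mathcal D_1$, where $\mathcal D_1$ is a pseudodifferential operator of order $-1$.

For $\psi\in L^2(\mathbb T^3;\mathbb R^m)$ with velocity part $\psi_v$, let $\bar\psi=\int\phi\psi_v\,dz$ and define
$$\Pi\psi=\psi-\phi Q\bar\psi,\qquad\Lambda^*\psi=\zeta\Pi\psi+\phi^2\mathcal D_1\bar\psi.$$
The correction terms affect only the velocity components. In (PE) we also subtract from the salinity component of $\Lambda^*\psi$ its mean over $\mathcal M$.

The operator $\Pi$ is an orthogonal projection. The velocity part of $\Lambda^*\psi$ has vertical integral $\mathcal D\bar\psi$, so $\Lambda^*$ maps smooth fields into $\mathcal V$. Its adjoint $\Lambda$ therefore satisfies $\Lambda\mathcal P=\Lambda$ and maps $V'$ into $H^{-1}(\mathbb T^3)$. Operators act on matrix fields column by column.

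**Lemma 5.1.**

1. *We have $\Lambda=\Pi\zeta+\Lambda_1$, where $\Lambda_1$ and its adjoint map $L^2$ boundedly into $H^1$. The commutators $[\partial_l,\Pi]$ are bounded on $L^2$.*
2. *For $U\in V$, $\|(I-\Pi)(\zeta\nabla U)\|_2\le c\delta\|U\|_V+C\|U\|_2$.*
3. *For $U\in V$ and $Z=\Lambda U$,*
$$\Lambda\big(A(t,U)+B(U,U)-\xi(t,U)\big)=-\operatorname{div}\Pi(\zeta\mathbf a)+u\cdot\nabla Z-f,$$
*where $\|f\|_{5/4}\le C(1+\|U\|_V)(1+\|U\|_{10/3})$.*

*Proof.* Part 1 follows from the definitions, since the commutators only differentiate $\phi$.

Write $\{F\}=\int\phi^2F_v\,dz$. In part 2 we must estimate $Q(\kappa\{\partial_lU\})$. A vertical derivative is removed by integration by parts. For a horizontal derivative, use $\|Q\partial_lf\|_2\le\|\operatorname{div}'f\|_2$ with $f=\kappa\{U\}$. This gives the bound
$$\Big\|\kappa\int\phi^2\operatorname{div}'v\,dz\Big\|_2+C\|U\|_2.$$
The integral vanishes in (NS). In (PE) we may replace $\phi^2$ by $\phi^2-1/h$, because $\int_{-h}^0\operatorname{div}'v\,dz=0$. Now apply (5.2).

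In part 3, the form $a_0$ does not contribute. By part 1, the flux, $E$ and $\xi$ contribute to $f$ terms of $L^2$ norm at most $C(1+\|U\|_V)$.

For convection, note that $S$ and $u\cdot\nabla S$ have mean zero. On both $F=U$ and $F=u\cdot\nabla U$ we therefore have $\Lambda F=\zeta F+\phi\mathcal T\{F\}$. Here $\mathcal T=-Q\kappa+\mathcal D_1^*$ has order zero and only uses values on $\operatorname{supp}\kappa$. Hence
$$\Lambda B(U,U)-u\cdot\nabla Z=-(u\cdot\nabla\zeta)U+\phi\mathcal T\{u\cdot\nabla U\}-(u\cdot\nabla\phi)\mathcal T\{U\}-\phi\,v\cdot\nabla'\mathcal T\{U\}.$$
In (PE), integration by parts gives
$$\int\phi^2u_3\partial_zv\,dz=\int\big(\phi^2v\operatorname{div}'v-\partial_z(\phi^2)u_3v\big)dz.$$
Thus every term involves one $L^2$ factor bounded by $C\|U\|_V$ and one $L^{10/3}$ factor bounded by $C\|U\|_{10/3}$. Hölder's inequality and the $L^q$ boundedness of $\mathcal T$ finish the proof. ∎

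### 5.2. The High Frequency Part

Put
$$Z_N=\Lambda U_N,\qquad p=\Pi(\zeta\alpha_N),\qquad q=\Pi(\zeta\gamma_N),\qquad J_\varepsilon=e^{\varepsilon\Delta}.$$
After passing to a further subsequence, we can choose $\varepsilon_N\to0$ so slowly that $J=J_{\varepsilon_N}$ has the following properties.

* **(J1)** $JZ_N$ is tight in $L^2(0,T;H^1)$, and $JZ_N-\Lambda\tilde U_N\to0$ in this space in probability.
* **(J2)** $J(u_N\cdot\nabla Z_N)$ is tight in $L^1((0,T)\times\mathbb T^3)$, where $u_N=u(U_N)$.
* **(J3)** $\lim_{\varepsilon\to0}\limsup_N\mathbb E\iint|(J-J_\varepsilon)(p,q)|^2=0$.

Property (J1) is obtained like (4.2).

For (J2), use the Skorokhod representation. The map $u:V\to H^{-1}$ is compact, so Ehrling's lemma gives $u_N\to u(U)$ in $L^2(0,T;H^{-1})$. Also $Z_N\to\Lambda U$ in $L^2(0,T;L^2)$, and $\Lambda U\in L^2(0,T;H^1)$. It follows that $\operatorname{div}(u_N\otimes Z_N)$ converges in $L^1(0,T;H^{-4})$ to the integrable function $u(U)\cdot\nabla\Lambda U$. Apply $J_\varepsilon$ and let $\varepsilon\to0$ slowly.

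For (J3), choose the subsequence so that $\beta_i=\lim_N\mathbb E\iint|J_{1/i}(p,q)|^2$ exists for every $i$. These numbers increase to a finite limit, and we arrange that $\mathbb E\iint|J(p,q)|^2$ has the same limit. Now use
$$\|(J-J_\varepsilon)f\|_2^2\le\|Jf\|_2^2-\|J_\varepsilon f\|_2^2\qquad(\varepsilon_N\le\varepsilon).$$

The extraction of a subsequence is harmless: to bound an upper limit, we first pass to a subsequence that attains it.

Let $Y=(I-J)Z_N$. We use superscripts for the values of step processes. By Lemma 5.1,
$$Y^n-Y^{n-1}=\Delta t\big(\operatorname{div}\mathbf b^n-u^n\cdot\nabla Y^n+F^n+\lambda^n\big)+G^{n-1}\Delta W^n,\tag{5.3}$$
where
$$\mathbf b=(I-J)\Pi(\zeta\mathbf a_N),\qquad G=(I-J)\Lambda\sigma_N,\qquad\lambda=(I-J)\Lambda\ell_N,$$
$$F=(I-J)f+J(u_N\cdot\nabla Z_N)-u_N\cdot\nabla JZ_N.$$
The drift in (5.3) belongs to $H^{-1}+L^1$, so the equation may be tested with functions in $H^1\cap L^\infty$.

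The operators $I-J$ tend to zero uniformly on compact subsets of $L^2$. Together with (J1) and Lemma 5.1(1), this gives
$$Y=o(1),\quad\nabla Y=\Pi(\zeta D_N)+o(1),\quad\mathbf b=(I-J)p+o(1),\quad G=(I-J)q+o(1).\tag{5.4}$$
Moreover,
$$\iint\big(|F|+|v|^2\big)\min(1,|Y|)+\int_0^T\|\lambda\|_{H^{-1}}^2dt=o(1),\tag{5.5}$$
where $v$ is the velocity part of $U_N$. Indeed, $Y\to0$ in measure, and the space-time $L^{5/4}$ norm of $f$ is at most $CX_N$. The functions $|v|^2$, $J(u_N\cdot\nabla Z_N)$ and $|\nabla JZ_N|^2$ are tight in $L^1$, while $\iint|u_N|^2\le cX_N$. Finally, $\ell_N\to\ell$ in $L^2(0,T;V')$.

### 5.3. An Adapted Weight

**Lemma 5.2.** *There are $\mathcal F_{t^n}$-measurable functions $\eta^n(x')$, $0\le n<NT$, such that:*

1. *$K\le\eta^n\le cK^2$, and $\eta^n-\eta^{n-1}\ge\Delta t\,\Delta'\eta^n$ for $n\ge1$;*
2. *$\eta^n\ge\int\min(|Y^n|,K^2)\,dz$ and $\|\log\eta^n\|_{BMO(\mathbb T^d)}\le c$;*
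3. *$\sum_{n\ge1}\Delta t\|\nabla\eta^n\|_2^2\le cK^4$;*
4. *$\int\eta^n\le cK(1+\Theta_N)$, where $\Theta_N\ge0$ does not depend on $n$ or $K$, and $\mathbb E\Theta_N\le C$.*

*Proof.* Let $M$ be the Hardy–Littlewood maximal operator on $\mathbb T^d$, with $L^2$ norm $\|M\|$. Rubio de Francia's operator
$$\mathcal Rf=\sum_{k\ge0}(2\|M\|)^{-k}M^kf,\qquad f\ge0,$$
is monotone and commutes with translations. It satisfies $f\le\mathcal Rf$ and $M\mathcal Rf\le2\|M\|\mathcal Rf$, and has norm at most $2$ on $L^2$ and $L^\infty$.

On an auxiliary probability space with expectation $\mathbf E$, take a Brownian motion $\mathbf w$ in $\mathbb R^3$ with generator $\Delta$. Let $0=\tau_0<\tau_1<\cdots$ be the times of an independent Poisson process of rate $N$. With $\mu^k=\int\min(|Y^k|,K^2)\,dz$, define
$$\mathcal A^n=\sup\big\{\mu^{n-i}(\cdot+\mathbf w_s'):0\le i\le n,\ \tau_i\le s<\tau_{i+1}\big\},\qquad\eta^n=K+\mathbf E\,\mathcal R\mathcal A^n.$$
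The supremum is the lattice supremum in $L^\infty(\mathbb T^d)$. By continuity of translations in $L^2$, it may be taken over any countable dense set of times.

The function $\eta^n$ is adapted, satisfies the bounds in part 1, and dominates $\mu^n$. Also $M\eta^n\le c\eta^n$. Thus $\eta^n$ is an $A_1$ weight with a universal constant, which gives the $BMO$ bound [Du].

The Markov property at time $r\wedge\tau_1$ gives
$$\eta^n\ge e^{-Nr}e^{r\Delta'}\eta^n+\int_0^rNe^{-Ns}e^{s\Delta'}\eta^{n-1}\,ds.$$
Subtract $\eta^n$, divide by $r$ and let $r\to0$. This proves the differential inequality in part 1, in the sense of distributions.

Consequently $cK^2-\eta^n$ is a nonnegative subsolution of the discrete heat equation. Mollify its inequality, test with the mollified function itself, and sum in $n$. This proves part 3.

For part 4, we have $\int\eta^n\le cK+cK(\mathbf E\int\mathcal A^n)^{1/2}$. By translation invariance in $z$,
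$$\mathbf E\int\mathcal A^n\le\mathbf E\int_{\mathbb T^3}\sup_{i,s}|Y^{n-i}(x+\mathbf w_s)|\,dx.$$
If $x$ is uniformly distributed, the points $\mathbf x_k=x+\mathbf w_{\tau_{n-k}}$ form a stationary reversible chain with transition operator $(I-\Delta t\,\Delta)^{-1}$. Between Poisson times we use the inequality
$$\mathbf E\int\sup_{s\le r}|f(x+\mathbf w_s)-f(x)|^2dx\le cr\|\nabla f\|_2^2,\qquad f\in H^1,$$
which follows from the Lyons–Zheng decomposition [LZ] and Doob's inequality. Extending the chain to all indices, we obtain
$$\mathbf E\int\mathcal A^n\le\Theta_N:=c\,\mathbf E\max_{k<NT}|Y^k(\mathbf x_k)|+c\Big(\iint|\nabla Y|^2\Big)^{1/2}.$$
Lemma A.2, applied to (5.3), gives $\mathbb E\Theta_N\le C\,\mathbb EX_N$. ∎

### 5.4. The Weighted Energy Inequality

Let $L=\log K$. For $y\in\mathbb R^m$, $\eta\ge K$ and $s\ge0$, put $r=(|y|^2+(\eta+s)^2)^{1/2}$ and
$$j(y,\eta)=\frac2L\int_0^{K^2}(r-\eta-s)\,ds,\qquad\rho(y,\eta)=\frac1L\int_0^{K^2}\frac{ds}r.$$
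The function $j$ is nonnegative and jointly convex, and $0\le\rho\le2$. Concavity of the square root gives
$$j(y+y',\eta)\le j(y,\eta)+2\rho(y,\eta)\,y\cdot y'+\rho(y,\eta)|y'|^2.\tag{5.6}$$

Differentiating, we find
$$\partial_yj=2\rho y,\qquad\partial_\eta j\le0,\qquad|\partial_yj|+|\partial_\eta j|\le C_K\min(1,|y|),$$
$$|\partial_y^2j-2\rho I|\le\frac2L,\qquad0\le\partial_\eta^2j\le\frac2L,\qquad|\partial_y\partial_\eta j|^2\le\frac{16}L\,\partial_\eta^2j.\tag{5.7}$$
To check (5.7), let $I_k=\int_0^{K^2}r^{-k}ds$. Then
$$\partial_y^2j=2\rho I-\frac2LI_3\,y\otimes y,\qquad\partial_\eta^2j=\frac2L|y|^2I_3,\qquad|\partial_y\partial_\eta j|\le\frac2L|y|I_2,$$
and $|y|^2I_3\le1$. With $a=|y|+\eta$ we have $(a+s)/\sqrt2\le r\le a+s$. Setting $b=a^{-1}-(a+K^2)^{-1}$, we get $I_2\le2b$ and $I_3\ge b^2/2$. Hence $I_2^2\le8I_3$, which proves (5.7).

Since also $a+s-r\le|y|$, we have
$$\Big|\rho-\frac1L\log\Big(1+\frac{K^2}{|y|+\eta}\Big)\Big|\le\frac cL.\tag{5.8}$$
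From now on, $\rho$ denotes the step process with values $\rho^n=\rho(Y^n,\eta^n)$.

**Lemma 5.3.** *For all $n<NT$,*
$$\|[\rho^n,\Pi]\|_{L^2\to L^2}\le\frac CL,\qquad\|1-\rho^n\|_2^2\le C\min\Big(1,\frac{\Theta_N+X_N}{L^2}\Big).$$

*Proof.* Let $\rho_0=L^{-1}\log(1+K^2/\eta^n)$. This is a function of $\log\eta^n$ with Lipschitz constant $1/L$, so $\|\rho_0\|_{BMO}\le c/L$. The Coifman–Rochberg–Weiss theorem [CRW] bounds the $L^2$ norm of $[\rho_0,Q]$ by $c\|\rho_0\|_{BMO}$. As $\rho_0$ is independent of $z$, it follows that $\|[\rho_0,\Pi]\|\le c/L$.

By (5.8),
$$L|\rho^n-\rho_0|\le c+\log\big(1+\min(|Y^n|,K^2)/\eta^n\big).$$
Lemma 5.2(2) therefore gives $\int|\rho^n-\rho_0|^2dz\le c/L^2$ for almost every $x'$. Multiplication by $\rho^n-\rho_0$, composed on either side with $I-\Pi$, thus has norm at most $C/L$. This proves the first bound.

Next, (5.8) gives $L|1-\rho^n|\le c+\log((|Y^n|+\eta^n)/K)$. The second bound follows from Lemma 5.2(4). ∎

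**Lemma 5.4.** *We have* $\displaystyle\limsup_N\mathbb E\iint\rho\,\big(2\mathbf b\cdot\nabla Y-|G|^2\big)\le C/L$.

*Proof.* Let $\hat Y^n=Y^{n-1}+G^{n-1}\Delta W^n$. Since the weight is adapted, (5.6) gives
$$\mathbb E\int j(\hat Y^n,\eta^{n-1})\le\mathbb E\int j(Y^{n-1},\eta^{n-1})+\Delta t\,\mathbb E\int\rho^{n-1}|G^{n-1}|^2.\tag{5.9}$$
By convexity,
$$j(Y^n,\eta^n)-j(\hat Y^n,\eta^{n-1})\le\partial_yj\cdot(Y^n-\hat Y^n)+\partial_\eta j\,(\eta^n-\eta^{n-1}),\tag{5.10}$$
with derivatives evaluated at $(Y^n,\eta^n)$. Integrate (5.10) in space. Use (5.3) in the first term on the right. In the second, use Lemma 5.2(1) and $\partial_\eta j\le0$. We drop the index $n$ in estimating the resulting terms.

Let $\mathcal G=\partial_\eta^2j\,|\nabla\eta|^2$. By (5.7), the second order terms contribute the integral of
$$\begin{aligned}-\mathbf b\cdot\nabla(\partial_yj)-\nabla\eta\cdot\nabla(\partial_\eta j)&\le-2\rho\,\mathbf b\cdot\nabla Y+\frac2L|\mathbf b||\nabla Y|+4(|\mathbf b|+|\nabla Y|)\sqrt{\mathcal G/L}-\mathcal G\\&\le-2\rho\,\mathbf b\cdot\nabla Y+\frac cL\big(|\mathbf b|^2+|\nabla Y|^2\big).\end{aligned}$$

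Since $u$ is divergence-free, $j(Y,\eta)\in H^1$, and $\eta$ is independent of $z$,
$$-\int\partial_yj\cdot(u\cdot\nabla Y)=\int\partial_\eta j\;v\cdot\nabla'\eta.$$
After multiplication by $\Delta t$ and summation in $n$, this is $o(1)$ by (5.5) and Lemma 5.2(3). The terms containing $F$ and $\lambda$ are also $o(1)$ by (5.5). For $\lambda$, we use that $\partial_yj$ has norm at most $C_KX_N^{1/2}$ in $L^2(\Delta t,T;H^1)$.

Now sum (5.9) and the integrated form of (5.10) over $1\le n<NT$, and use $j\ge0$. We have $\mathbb E\int j(Y^0,\eta^0)\le2\mathbb E\|Y^0\|_2^2\to0$. The omitted flux term at $n=0$ is bounded by $C\Delta t(1+\|U_N^0\|_V^2)$, whose expectation tends to zero. The omitted noise term at $n=NT-1$ has the favorable sign. ∎

### 5.5. Proof of Proposition 5.1

Write $\mathfrak r$ for any random variable such that $\lim_{K\to\infty}\limsup_N\mathbb E|\mathfrak r|=0$, with $\delta$ fixed. By Lemma 5.3 and the uniform integrability of $X_N$,
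$$X_N\max_n\|1-\rho^n\|_2^2=\mathfrak r.\tag{5.11}$$
We claim that
$$\iint|(1-\rho)J(p,q)|^2=\mathfrak r,\qquad\iint Jp\cdot\nabla Y=\mathfrak r.\tag{5.12}$$
By (J3), it suffices to prove this with a fixed $J_\varepsilon$ in place of $J$. The first assertion then follows from (5.11), because $J_\varepsilon$ maps $L^2$ into $L^\infty$. The second follows by integration by parts, because $Y=o(1)$.

Use (5.4), (5.12), the commutator bound and Lemma 5.1(2), in that order. They give
$$\iint\rho\,\mathbf b\cdot\nabla Y=\iint\rho\,\Pi(\zeta\alpha_N)\cdot\Pi(\zeta D_N)+\mathfrak r\ge\iint\rho\zeta^2\alpha_N\cdot D_N-c\delta X_N+\mathfrak r.$$
For the noise, (5.4), (5.12) and $(q,Jq)\ge\|Jq\|_2^2$ give
$$\iint\rho|G|^2\le\iint\rho|q|^2-\iint|Jq|^2+\mathfrak r.$$
By the commutator bound again,
$$\iint\rho|q|^2=\iint\rho\zeta^2|\gamma_N|^2-\iint\rho|(I-\Pi)\zeta\gamma_N|^2+\mathfrak r.$$
Insert these estimates in Lemma 5.4 and recall (5.1). We obtain
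$$\limsup_{K\to\infty}\limsup_N\mathbb E\iint\Big(|Jq|^2+\rho|(I-\Pi)\zeta\gamma_N|^2+\rho\zeta^2e_N+2\rho\zeta^2\alpha_N\cdot\Xi_N\Big)\le c\delta.\tag{5.13}$$
The first three terms are nonnegative. By density, we may take $\psi$ and $\chi$ bounded in what follows.

*The noise.* Let $\Xi_N=0$ and write
$$(\zeta\gamma_N,\psi)=(Jq,\psi)+(q,\psi-J\psi)+(\rho(I-\Pi)\zeta\gamma_N,\psi)+((I-\Pi)\zeta\gamma_N,(1-\rho)\psi).$$
The first and third terms are controlled by (5.13). The second tends to zero, and the fourth is controlled by (5.11). Since $\|(1-\zeta)\psi\|_2^2\le\delta\|\psi\|_\infty^2$, we get
$$\limsup_N\mathbb E\int_0^T|(\gamma_N,\psi)|^2dt\le c\delta\|\psi\|_\infty^2.$$
Now let $\delta\to0$.

*The gradient.* If (2.5) is strict and $\Xi_N=0$, then $e_N\ge c_0|D_N|^2$. Also
$$\|D_N\|_1^2\le c\int\rho\zeta^2|D_N|^2+c\big(\|1-\rho\|_2^2+\delta\big)\|D_N\|_2^2.$$
The last assertion of the proposition follows from (5.11) and (5.13).

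*The flux.* For general $\Xi_N$, discard the nonnegative terms in (5.13). By (5.11), replacing $\rho\zeta^2$ by $1$ on $\mathcal M$ costs at most $c\delta^{1/2}$ in the limit. Hence
$$\limsup_N\mathbb E\iint\alpha_N\cdot\Xi_N\le0.$$
We finish with Minty's argument. Let $I_N$ be the value of $\iint\alpha_N\cdot\chi$ for $\Xi_N=0$. Apply the last inequality with $\Xi_N=s\operatorname{sign}(I_N)\chi$, where $s>0$, and divide by $s$. By (4.2),
$$\limsup_N\mathbb E|I_N|\le\sum_\pm\mathbb E\iint\big|\mathbf a(t,x,U,\nabla U\pm s\chi)-\mathbf a(t,x,U,\nabla U)\big|\,|\chi|.$$
The right side tends to zero as $s\to0$, by dominated convergence. ∎

## 6. The Passage to the Limit and Convergence of the Euler Scheme

Theorem 2.1 follows from the next statement.

**Theorem 6.1.** *Assume (2.3)–(2.5), and choose any adapted solutions of (3.1). The laws of $(U_N,U^0,\ell,W)$ are tight, with $U_N$ regarded as an element of $L^2_{loc}([0,\infty);H)$. Every limit point is the law of a martingale solution satisfying (2.6). If (2.5) is strict, the convergence holds in law in $L^2_{loc}([0,\infty);W^{1,q}(\mathcal M))$ for every $q<2$.*

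*Proof.* Tightness is Proposition 4.1. Take a convergent subsequence and work in the Skorokhod representation of Section 4. The scheme and Proposition 5.1 carry over by equality of laws.

For every $t$, the increments of $W$ after time $t$ are independent of the data and of $(U_N,W)|_{[0,t]}$. This property passes to the limit. Hence the limit $W$ is a Wiener process for the augmented filtration generated by the data and the past of $(U,W)$. Fatou's lemma gives the moment bounds in Definition 2.1.

Take $\Xi_N=0$. By (4.2), we have convergence in probability in $L^2$,
$$\mathbf a_N-\alpha_N\to\mathbf a(t,x,U,\nabla U),\qquad\sigma_N-\mathcal P\gamma_N\to\sigma(t,U).\tag{6.1}$$
Fix $\Phi\in\mathcal V$. Proposition 5.1 shows that $(\sigma_N,\Phi)\to(\sigma(t,U),\Phi)$ in $L^2(0,T;\ell^2)$ in probability. Together with convergence of the Wiener processes, this implies convergence of the stochastic integrals in $L^2(0,T)$ in probability [DGT, Lemma 2.1].

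Test (4.1) with $\Phi$ and with a bounded function of time. The flux converges by (6.1) and Proposition 5.1. Convection converges because
$$\langle B(U_N,U_N),\Phi\rangle=-\int(u_N\cdot\nabla\Phi)\cdot U_N,$$
where $u_N$ converges weakly and $U_N$ strongly. The other drift terms are linear or continuous on $H$. Replacing the limits of integration in (4.1) by $0$ and $t$ produces an error tending to zero in $L^1(\Omega\times(0,T);V')$.

Thus the integrated equation holds in $V'$ for almost every $t$. Its right side is adapted and continuous in $V'$. Since $U\in L^\infty(0,T;H)$, it defines the required weakly continuous version of $U$.

To prove (2.6), take expectations in (3.3) and sum. This gives (2.6) for $U_N$ and its coefficients, up to an error tending to zero. Here the first time cell is negligible by the choice of $U_N^0$, and the unused part of the last cell may be discarded by (3.2).

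Expand $2\iint\mathbf a_N\cdot\nabla U_N-\int\|\sigma_N\|_2^2$ over $(0,t)$, using $\nabla U_N=D_N+\nabla\tilde U_N$ and the decompositions in (6.1). The term
$$2\iint\alpha_N\cdot D_N-\int\|\mathcal P\gamma_N\|_2^2$$
is nonnegative by (2.5). Each mixed term pairs a strongly convergent sequence with a bounded sequence that tends weakly to zero in probability, so it is $o(1)$. The remaining terms converge, and $a_0$ is weakly lower semicontinuous. This proves (2.6) for almost every $t$, and weak continuity extends it to every $t$.

Finally, if (2.5) is strict, then $D_N\to0$ in $L^2(0,T;L^1)$ in probability. Interpolation with its $L^2$ bound, together with (4.2), gives the last assertion. ∎

## 7. Applications and a Counterexample

### 7.1. Some Forcing Regimes

*Backscatter.* Let $\mathbf a(P)=\nu P$ and $g_k(x,P)=\psi_k(x)|P|$, where the $\psi_k$ are measurable and
$$\sum_k|\psi_k(x)|^2\le2\beta\nu.$$
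The noise then returns at most the fraction $\beta$ of the dissipated energy. Theorems 2.1 and 6.1 apply for every $\beta<1$, with (2.5) strict. This is the full range for which the energy balance is coercive under this bound. The coefficient is neither differentiable nor weakly continuous.

*The borderline case.* If $g_k=\psi_k\min(|P|,1)$, the value $\beta=1$ is also allowed. Condition (2.5) may then fail to be strict, but Proposition 5.1 still identifies the noise.

*Nonlinear eddy viscosity.* One may add to $\nu P$ any flux of linear growth that is monotone in $P$, with measurable dependence on $x$ and continuous dependence on $t$ and $U$. Any of the noises of [GTW] may be added through $\sigma_0$ and $\xi$.

### 7.2. Proof of Theorem 2.2

The example is a cascade that sends energy to infinite frequency when a coordinate $\alpha$ vanishes, and dissipates it viscously when $\alpha\ne0$. This makes the $V$ norm discontinuous at $\alpha=0$. The final contradiction is the one for the equation $dX=\mathbf 1_{\{X=0\}}dW$ [ES].

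**The system.** Let $U=(\alpha,\beta,(x_j)_{j\ge1},(y_j)_{j\ge1})$ and $m_j=64^{-j}$. With the convention $x_0=0$, put
$$\|U\|_H^2=\alpha^2+\beta^2+\sum_jm_j(x_j^2+y_j^2),\qquad\|U\|_V^2=\alpha^2+\beta^2+\frac12\sum_j(x_j-x_{j-1})^2+\sum_jy_j^2.$$
Define $V_{(2)}$ and $V_{(3)}$ like $H$, with weights $256^j$ and $256^{2j}$ in place of $m_j$.

The embeddings $V_{(3)}\subset V_{(2)}\subset V\subset H$ are compact, since $x_j^2\le2j\|U\|_V^2$. They are also dense. For $V$, this holds because finitely supported sequences with sum zero are dense in $\ell^2$.

Let $A$ be the operator of the inner product of $V$, and define
$$\langle B(U,U'),U''\rangle=\frac\beta2\sum_j(x'_{j+1}-x'_{j-1})x''_j+\alpha\sum_j2^j(y'_jx''_j-x'_jy''_j).$$
This form is antisymmetric in its last two arguments and bounded by $c\|U\|_H\|U'\|_H\|U''\|_{V_{(2)}}$. These two facts imply all the bounds and convergence conditions imposed on $B$ in [GTW, Section 2.1].

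Let $\langle\ell,U\rangle=\beta+x_1$. Take the initial values $\alpha=0$, $\beta=1$, $x_j=1$ and $y_j=0$. Let $\sigma(U)$ act only on $\alpha$, with coefficient
$$s=\varepsilon\Big(\frac1{10}-|y|_{\ell^2}\Big)_+.$$
This map is bounded and $\varepsilon$-Lipschitz on $V$.

**Nonexistence.** Suppose that a martingale solution exists. Testing with coordinate vectors gives $\beta\equiv1$ and
$$d\alpha=-\alpha\,dt+s\,dW,\qquad m_j\dot z_j=-(1-i2^j\alpha)z_j+x_{j-1},$$
where $z_j=x_j+iy_j$. The force has been absorbed by now setting $x_0=z_0=1$.

Extend the solution to negative times by its initial value. Then
$$z_j(t)=\int_0^\infty e^{-r+i\varphi_j(t,r)}x_{j-1}(t-m_jr)\,dr,\qquad\varphi_j(t,r)=\frac{2^j}{m_j}\int_{t-m_jr}^t\alpha.\tag{7.1}$$
By induction, $|z_j|\le1$.

Since $s$ is bounded, $\alpha$ is locally Hölder continuous of order $2/5$. Fix a small $\lambda>0$. Let $\tau$ be the minimum of $1$ and the first time at which the $1/3$-Hölder seminorm of $\alpha$ reaches $\lambda$. This is an almost surely positive stopping time. For $t\le\tau$, with $a_j=2^j\alpha(t)$, we have
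$$|2^j\alpha(t-m_jr)-a_j|\le\lambda2^{-j}r^{1/3},\qquad|\varphi_j(t,r)-a_jr|\le\lambda2^{-j}r^{4/3}.\tag{7.2}$$
Since $\int_0^\infty e^{-r}(r^{1/3}+r^{4/3})\,dr<3$, induction in (7.1) yields
$$|1-z_j(t)|\le2|a_j|+3\lambda(1-2^{-j}).$$
Take imaginary parts in (7.1), and use this bound for $z_{j-1}$ together with (7.2). For $|a_j|\le1$ we obtain
$$\Big|y_j(t)-\frac{a_j}{1+a_j^2}\Big|\le a_j^2+c\lambda.$$

Suppose that $t\le\tau$ and $\alpha(t)\ne0$. Since $|\alpha(t)|\le\lambda$, there is $j\ge1$ with $1/4<|a_j|\le1/2$. On $[1/4,1/2]$ the function $a/(1+a^2)-a^2$ is at least $3/20$. Thus $|y_j(t)|\ge1/10$ if $\lambda$ is small enough, and so $s(t)=0$.

We have shown that $\alpha s=0$ almost everywhere on $[0,\tau]$. Itô's formula gives $d(\alpha^4)=-4\alpha^4dt$ there, whence $\alpha\equiv0$. Then (7.1) gives $y\equiv0$, so $s=\varepsilon/10$ on $[0,\tau]$. The quadratic variation of $\alpha$ at time $\tau$ is therefore positive, a contradiction. ∎

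**Remark 7.1.** The operator $B$ in this example is not a fluid nonlinearity. We do not know whether (PE) or (NS) has martingale solutions for every nonlocal coefficient that is Lipschitz on $V$ with a small constant, for instance one proportional to $\|U\|_V$.

## Appendix A. Technical Complements

### A.1. The Convective Term

**Lemma A.1.** *The map $B$ extends to a bounded bilinear map $V\times V\to V'$, and $\langle B(U,U'),U'\rangle=0$.*

*Proof.* In (NS), this follows from the Sobolev and Hölder inequalities.

In (PE), extend $v$ by zero to $\mathbb R^3$ and put $\Psi=\int_{-\infty}^zv$. The extension of $u$ by zero is $(\partial_z\Psi,-\operatorname{div}'\Psi)$. For compactly supported Lipschitz functions $f_1,f_2$, it follows that
$$\int(u\cdot\nabla f_1)f_2=\sum_{i=1}^2\int\Psi_i(\partial_zf_1\,\partial_if_2-\partial_if_1\,\partial_zf_2).$$
By [CLMS], these Jacobians have Hardy space norm at most $c\|\nabla f_1\|_2\|\nabla f_2\|_2$. It remains to show that $\|\Psi\|_{BMO(\mathbb R^3)}\le c\|U\|_V$.

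Consider a cube of side $r\le1$. The mean vertical oscillation of $\Psi$ is at most $cr^{1/2}\|v\|_6$. By Poincaré's inequality, its mean oscillation on a horizontal section is at most
$$c\sup_z\|\nabla'\Psi(\cdot,z)\|_{L^2(\mathbb R^2)}\le c\|U\|_V.$$
On larger cubes, the mean of $|\Psi|$ is at most $c\|v\|_2$.

Extending elements of $\mathcal V$ across the Lipschitz boundary now gives the bound on $B$. The cancellation holds on $\mathcal V$ because $u$ is divergence-free, and it extends by density. ∎

### A.2. A Maximal Inequality

Let $\mathsf R=(I-\Delta t\,\Delta)^{-1}$ on $\mathbb T^3$. Let $(\mathbf x_n)$ be the stationary chain with transition operator $\mathsf R$, defined on an auxiliary space with expectation $\mathbf E$.

**Lemma A.2.** *Suppose that*
$$Y^n-Y^{n-1}=\Delta t(h^n+f^n)+G^{n-1}\Delta W^n,$$
*where $G^n$ is adapted. With sums and maxima over $n<NT$,*
$$\mathbb E\,\mathbf E\max_n|Y^n(\mathbf x_n)|\le c\,\mathbb E\sum_n\Delta t\|f^n\|_1+c\Big(\mathbb E\Big[\|Y^0\|_2^2+\sum_n\Delta t\big(\|\nabla Y^n\|_2^2+\|h^n\|_{H^{-1}}^2+\|G^n\|_2^2\big)\Big]\Big)^{1/2}.$$

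*Proof.* We first record a discrete Kipnis–Varadhan estimate [KV]:
$$\mathbf E\max_n\Big|\sum_{k\le n}(I-\mathsf R)\varphi^k(\mathbf x_k)\Big|^2\le c\sum_k\Delta t\|\nabla\varphi^k\|_2^2.\tag{A.1}$$
To prove it, put $\chi^k=(I+\mathsf R)^{-1}\varphi^k$ and write the summand as
$$\big[\chi^k(\mathbf x_k)-\mathsf R\chi^k(\mathbf x_{k-1})\big]+\big[\mathsf R\chi^k(\mathbf x_{k-1})-\mathsf R^2\chi^k(\mathbf x_k)\big].$$
The first brackets are forward martingale differences. By reversibility, the second are backward martingale differences. Each has variance at most $c\Delta t\|\nabla\varphi^k\|_2^2$, so Doob's inequality gives (A.1).

Since $\sum_n\|(I-\mathsf R)Y^n\|_2^2\le\sum_n\Delta t\|\nabla Y^n\|_2^2$, it suffices to estimate $\mathsf RY^n(\mathbf x_n)$. Its increment is
$$\begin{aligned}&\Delta t\,\mathsf Rf^n(\mathbf x_n)+\mathsf RG^{n-1}(\mathbf x_n)\Delta W^n+\big[\mathsf RY^{n-1}(\mathbf x_n)-\mathsf R^2Y^{n-1}(\mathbf x_{n-1})\big]\\&\qquad+(\mathsf R-I)\mathsf RY^{n-1}(\mathbf x_{n-1})+\Delta t\,\mathsf Rh^n(\mathbf x_n).\end{aligned}$$
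The first terms are summed in absolute value. For each fixed path of the chain, the second terms are martingale differences on $\Omega$. The third are martingale differences for the chain, with variance at most $c\Delta t\|\nabla Y^{n-1}\|_2^2$. Doob's inequality controls both families.

The last two terms are covered by (A.1). For the final one, let $\bar h$ be the spatial mean of $h$ and use
$$\Delta t\,\mathsf Rh=(I-\mathsf R)(-\Delta)^{-1}(h-\bar h)+\Delta t\,\bar h.\qquad∎$$
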